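\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\vec{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\RW}{\operatorname{RW}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rms}{\operatorname{rms}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\disTV}{d_{\mathrm{TV}}}
\newcommand{\SG}{\Sigma\val(\RW_G^t)}

\title{An Optimal Berry-Esseen Theorem for Expander Walks}
\author{Claude}
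\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the sum of $t$ boolean labels along a random walk on a regular undirected $\lambda$-spectral expander approaches a discrete normal distribution in total variation distance. For the discrete normal generated by the 2-state sticky walk with the same mean and the same asymptotic variance $\sigma^2$, the distance is
\[
O\left(\frac{\lambda^2}{(1-\lambda)\,\sigma\sqrt t}\right).
\]
The constant is absolute, and the bound holds for every $\lambda<1$, every nonconstant labeling and every $t$. A 3-state chain shows that the dependence on all parameters is optimal. The best earlier bounds were $\lambda/t^{1/2-o(1)}$ for $\lambda\le 1/100$, due to Golowich, and $O_{\lambda,d}(\sqrt{\log t/t})$ for graphs of degree $d$, due to Chiclana and Peres.

Our bound extends to directed graphs if $\lambda$ is bounded away from $1$, or if $(1-\lambda)^2\sigma^2t$ is at least logarithmic in $1/(1-\lambda)$. We show that for directed graphs it is false without some such restriction.
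\end{abstract}

\section{Introduction}

A sum of $t$ independent copies of a bounded random variable is within Kolmogorov distance $O(1/\sqrt t)$ of a normal distribution, by the theorem of Berry and Esseen \cite{Ber41,Ess42}. Golowich \cite{Gol23} proved an analogue in total variation distance for bits read along a random walk on a $\lambda$-spectral expander. That bound is $\lambda/t^{1/2-o(1)}$, for $\lambda\le1/100$ and fixed label weights, and the paper asks whether the $t^{o(1)}$ loss is necessary. In this paper we find the optimal bound. It has no $t^{o(1)}$ loss, it is quadratic in $\lambda$, and it remains sharp as the spectral gap closes and as the labeling becomes unbalanced.

\subsection{Main result}

Let $G$ be a regular graph with a labeling $\val:V(G)\to\{0,1\}$ that gives label $b$ to a fraction $p_b>0$ of the vertices. Write $\SG$ for the sum of the $t$ labels seen by a random walk from a uniform starting vertex, and let $\sigma^2=\lim_{t\to\infty}\Var(\SG)/t$.

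We use the approximating distribution constructed in \cite{Gol23}. The \emph{sticky walk} $G_{\nu,p}$ is the 2-state chain that passes from label $b$ to label $b'$ with probability $(1-\nu)p_{b'}+\nu\mathbf 1_{b=b'}$. The \emph{discrete normal} $\cN_{\sigma^2}^t$ is the sum of $t$ labels of the sticky walk whose asymptotic variance is $\sigma^2$.

\begin{theorem}[Main result; informal statement of Theorems~\ref{thm:main} and~\ref{thm:tight}]
\label{thm:informal}
For every $\lambda<1$, every regular undirected $\lambda$-spectral expander $G$, every nonconstant labeling and every $t\ge1$,
\begin{equation}
\label{eq:informal}
\disTV\left(\SG,\;\cN_{\sigma^2}^t\right)\le C\cdot\frac{\lambda^2}{(1-\lambda)\,\sigma\sqrt t},
\end{equation}
where $C$ is an absolute constant. For every $\lambda$, every $p$ and every attainable order of magnitude of $\sigma$, some graph meets this bound up to an absolute constant factor for all $t\ge C/((1-\lambda)\sigma)^2$.
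\end{theorem}

When $\lambda$ is bounded away from $1$, we have $\sigma^2=\Theta(p_0p_1)$, and \eqref{eq:informal} reads $O(\lambda^2/\sqrt{p_0p_1t})$. In this range, which contains the range of \cite{Gol23}, we prove the bound for directed graphs as well. In general $\sigma^2=\Omega((1-\lambda)p_0p_1)$, and for balanced labelings the worst-case rate over undirected graphs is $\Theta(\lambda^2/\sqrt{(1-\lambda)^3t})$.

The exponent of $\lambda$ has a simple cause. To first order in $\lambda$, the sum of the labels depends on $G$ only through the correlation between two consecutive labels. Matching the variance matches this correlation up to $O(\lambda^2)$.

The lower bound applies to every choice of discrete normal. Indeed, the sticky walk is itself a $\lambda$-spectral expander with parameters $p$ and $\sigma^2$. By the triangle inequality, no distribution that depends only on $(\lambda,p,\sigma^2,t)$ can improve on \eqref{eq:informal} in the stated range of $t$.

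\subsection{Comparison to prior Berry-Esseen bounds}

The closest earlier result is the bound
\[
\frac{\lambda}{\sqrt t}\,(1+\log t)^{140\log\log t+O_p(1)}\qquad(\lambda\le1/100)
\]
of Golowich \cite{Gol23}. It holds for any family of discrete normals that satisfies a list of axioms. Theorem~\ref{thm:informal} concerns the sticky family. For completeness we also prove the rate $O(\lambda/\sqrt t)$ for every family satisfying the axioms (Proposition~\ref{prop:axioms}).

Chiclana and Peres \cite{CP22} treat all $\lambda<1$ for undirected graphs of degree $d$. They obtain $O_{\lambda,d}((\log t)^{1/4}/\sqrt t)$ for the distance to a discretized Gaussian, and $O_{\lambda,d}(\sqrt{\log t/t})$ for the distance to the sticky walk. We remove the logarithm and the degree dependence from both bounds. For the discretized Gaussian our bound is $O(1/((1-\lambda)\sigma\sqrt t))$.

For one fixed chain satisfying an aperiodicity condition, Barbour and Lindvall \cite{BL06} proved a total variation rate of $O(1/\sqrt t)$. Their constant involves the return times to a single state, so it is not uniform over expanders of growing size. Uniform bounds were known in the weaker Kolmogorov distance \cite{Man96,Lez01,Klo19}. For fixed $p$, those of Mann and Lezaud have order $1/((1-\lambda)^2\sigma^3\sqrt t)$, which is never smaller than ours because $\sigma^2\le1/(1-\lambda)$. See also Micaletto \cite{Mic26} for recent upper and lower bounds on the role of the gap in Berry-Esseen theorems for reversible chains.

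\subsection{Implications for the pseudorandomness of expander walks}

Expander walks fool all symmetric functions with error $O(\lambda)$, and this is tight \cite{GK21,CPT21,CMPPT22,GV22}. Our theorem refines this statement for each individual test. For $\lambda$ bounded away from $1$, the bias of a symmetric test on $G$ equals its bias on the sticky walk up to $O(\lambda^2/\sqrt{p_0p_1t})$. For example, if $\sigma^2=p_0p_1$ then $\cN_{\sigma^2}^t$ is binomial, so every symmetric function is fooled with this smaller error.

An error of order $\lambda^2/\sqrt t$ was previously known for the majority function \cite{CPT21,CMPPT22}. For balanced labels and odd $t$ that bound is a special case of ours, since majority is exactly unbiased on the sticky walk.

\subsection{Open questions}

\begin{itemize}
\item Put $N=(1-\lambda)^2\sigma^2t$. For directed graphs with $\lambda$ near $1$, we show that \eqref{eq:informal} holds once $N\ge C\log\frac1{1-\lambda}$, and that it can fail with $N=\Omega(\log\log\frac1{1-\lambda})$. Where is the threshold?
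\item Golowich also asks about larger label alphabets and about approximation by chains with more states. We do not treat these here. What are the optimal rates?
\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} collects notation and basic estimates. We state our results in Section~\ref{sec:statement} and explain the argument in Section~\ref{sec:overview}. The upper bound is proved in Section~\ref{sec:proof} and the lower bounds in Section~\ref{sec:lower}. Appendix~\ref{app:axioms} treats general discrete normal families.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and problem setup}

Let $[k]=\{0,\dots,k-1\}$. Outside the appendix, the constants in $O,\Omega,\Theta$ are absolute from here on. We write $\|\cdot\|$ for the Euclidean and spectral norms, $A^\top$ for the transpose and $A^*$ for the conjugate transpose. On a vertex set $V$, let $\one$ be the unit vector with equal positive entries, and let $J=\one\one^\top$. For $u\in\bC^V$ put $u^\parallel=\one^\top u$ and $u^\perp=u-u^\parallel\one$.

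We identify a regular \emph{graph}, possibly weighted and directed, with its doubly stochastic random walk matrix $G$. It is \emph{undirected} if $G=G^\top$, and it is a \emph{$\lambda$-spectral expander} if $\|G-J\|\le\lambda$. Throughout, $0\le\lambda<1$, the labeling is nonconstant, and
\[
\gamma=1-\lambda,\qquad q=p_0p_1,\qquad X=\diag(\val-p_1),\qquad f=X\one .
\]
Thus $f\perp\one$, $\|f\|^2=q$ and $\|X\|\le1$. For $w\in\bC$,
\begin{equation}
\label{eq:alphabeta}
e^{wX}\one=\alpha\one+\beta f,\qquad\text{where }\alpha=p_0e^{-wp_1}+p_1e^{wp_0},\quad\beta=e^{wp_0}-e^{-wp_1}.
\end{equation}

Our proof deforms $G$ through matrices with complex entries.

\begin{definition}
A \textbf{complex $\lambda$-expander} is a matrix $G=J+E$ with $E\in\bC^{V\times V}$, $EJ=JE=0$ and $\|E\|\le\lambda$. For such $G$, define $M_G^t$ and $h_G^t\in\bC^{\bZ}$, supported on $[t+1]$, by
\[
M_G^t(w)=\one^\top(e^{wX}G)^t\one=\sum_j(h_G^t)_j\,e^{w(j-p_1t)}.
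\]
\end{definition}

If $G$ is a graph, then $h_G^t$ is the distribution of $\SG$. We use $\disTV$ for half the $\ell_1$-distance, also between vectors that are not probability distributions.

Let $\Delta=(I-G^*G)^{1/2}$. Then
\begin{equation}
\label{eq:gap}
\|\Delta u\|^2=\|u\|^2-\|Gu\|^2=\|u^\perp\|^2-\|Eu^\perp\|^2\ge\gamma\|u^\perp\|^2 .
\end{equation}
If $D$ is unitary and $u_{k+1}=DGu_k$ for all $k\ge0$, then telescoping gives
\begin{equation}
\label{eq:energy}
\sum_{k\ge0}\|\Delta u_k\|^2\le\|u_0\|^2 .
\end{equation}

\subsection{Asymptotic variance}

For a complex $\lambda$-expander, put $R=(I-E)^{-1}$ and
\[
\sigma^2=q+2\sum_{k\ge1}f^\top E^kf=2f^\top Rf-q,\qquad\tau^2=\Real\sigma^2,\qquad B=\tau\sqrt t,\qquad N=\gamma^2B^2 .
\]
For a graph, $f^\top E^kf$ is the covariance of two labels $k$ steps apart, so $\sigma^2=\tau^2$ is the asymptotic variance. The first identity below is the familiar formula for the variance in terms of the Poisson equation \cite{GL78}.

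\begin{lemma}
\label{lem:var}
Every complex $\lambda$-expander satisfies $\|\Delta Rf\|^2=\tau^2$ and $\|\Delta R\|^2\le2/\gamma$. Moreover,
\[
\|Rf\|^2,\ \|R^\top f\|^2\le\frac{\tau^2}\gamma,\qquad q\le\frac{4\tau^2}\gamma,\qquad|\sigma^2|\le\frac{8\tau^2}\gamma,\qquad\tau^2\le\frac1{2\gamma}.
\]
In particular $\tau>0$ and $N\le\gamma t/2$.
\end{lemma}
\begin{proof}
We have $\Delta R\one=0$. For $v\perp\one$ we have $ERv=Rv-v$, so \eqref{eq:gap} gives
\[
\|\Delta Rv\|^2=2\Real(v^*Rv)-\|v\|^2\le2\|v\|^2/\gamma .
\]
This proves the first two claims, and also $\tau^2\le2q/\gamma\le1/(2\gamma)$. The bound on $Rf$ follows from \eqref{eq:gap}. The bound on $R^\top f$ follows because $G^\top$ has the same $\sigma^2$. Finally, $\sqrt q=\|(I-E)Rf\|\le2\|Rf\|$ and $|\sigma^2|\le2\sqrt q\|Rf\|+q$.
\end{proof}

\subsection{Sticky random walk}

As a matrix on $V$, the sticky walk is $G_{\nu,p}=J+\nu ff^\top/q$. For complex $\nu$ with $|\nu|<1$, it is a complex $|\nu|$-expander with asymptotic variance $q(1+\nu)/(1-\nu)$. For real $\nu\ge-\min\{p_0/p_1,p_1/p_0\}$ its entries are nonnegative, so it is an undirected graph. Given $G$, we set
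\[
\nu=\frac{\sigma^2-q}{\sigma^2+q},\qquad G'=G_{\nu,p},\qquad\cN_{\sigma^2}^t=h_{G'}^t ,
\]
so that $G$ and $G'$ have the same $\sigma^2$.

\begin{lemma}
\label{lem:sticky}
If the graph $G$ is a $\lambda$-spectral expander, then $|\nu|\le\lambda$. If $G$ is also undirected, then $G'$ is an undirected graph and $\sigma^2\ge|p_0-p_1|\,q$.
\end{lemma}
\begin{proof}
Let $g=Rf$. Since $\|Eg\|\le\lambda\|g\|$, the ratio $\sigma^2/q=(\|g\|^2-\|Eg\|^2)/\|g-Eg\|^2$ lies between $\frac{1-\lambda}{1+\lambda}$ and $\frac{1+\lambda}{1-\lambda}$. Hence $|\nu|\le\lambda$.

For symmetric $E$, Jensen's inequality over the eigenvalues gives
\[
\frac1{1-\nu}=\frac{f^\top Rf}q\ge\frac1{1-f^\top Ef/q},
\]
so $\nu\ge f^\top Ef/q$. For each $b$, the probability of two consecutive labels $b$ is $p_b^2+f^\top Ef\ge0$. Thus $\nu\ge-\min\{p_0/p_1,p_1/p_0\}$, which is equivalent to $\sigma^2\ge|p_0-p_1|\,q$.
\end{proof}

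For directed $G$, the vector $\cN_{\sigma^2}^t$ can have negative entries. Replacing it by a nearest probability distribution at most doubles our bounds.

\subsection{Fourier transform and the discretized Gaussian}

For $x\in\bC^\bZ$, let $\hat x(\theta)=\sum_jx_je^{i\theta(j-p_1t)}$, so that $\hat h_G^t(\theta)=M_G^t(i\theta)$. We abbreviate
\[
[x](\theta)=|\hat x(\theta)|+|\hat x'(\theta)|/B .
\]
If $B\ge1$, then $\sum_j(1+(j-p_1t)^2/B^2)^{-1}\le1+\pi B\le2\pi B$. Cauchy-Schwarz and Parseval therefore give a form of Carlson's inequality \cite{Car34}:
\begin{equation}
\label{eq:carlson}
\|x\|_1^2\le B\int_{-\pi}^\pi[x](\theta)^2\,d\theta .
\end{equation}
The same proof works with any center in place of $p_1t$ and any scale at least $1$ in place of $B$.

The discretized Gaussian $\varphi=\varphi_{\sigma^2}^t$ is given by
\[
\varphi_j=(2\pi\sigma^2t)^{-1/2}\exp\left(-(j-p_1t)^2/2\sigma^2t\right),\qquad j\in\bZ .
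\]
For real $\sigma^2$, comparison with an integral shows that the mass of $\varphi$ on any interval is within $O(1/B)$ of the corresponding normal probability. Now let $\sigma^2$ be complex, with $|\sigma^2|\le2\tau^2$ and $B\ge1$. Poisson summation gives $\hat\varphi(\theta)=\sum_{k\in\bZ}e^{2\pi ikp_1t}e^{-t\sigma^2(\theta+2\pi k)^2/2}$. Since $\pi^2/2>4$, for $|\theta|\le\pi$ we get
\begin{equation}
\label{eq:poisson}
\hat\varphi(\theta)=e^{-t\sigma^2\theta^2/2}+r(\theta),\qquad|r(\theta)|+|r'(\theta)|/B=O(e^{-4B^2})=O(e^{-N}e^{-B^2\theta^2/4}).
\end{equation}
In particular,
\begin{equation}
\label{eq:gausstail}
[\varphi](\theta)=O(e^{-\Omega(N)}e^{-B^2\theta^2/4})\qquad\text{when }\Omega(\gamma)\le|\theta|\le\pi .
\end{equation}

\section{Statement of Berry-Esseen bound}
\label{sec:statement}

Recall that for a graph, $N=(1-\lambda)^2\sigma^2t$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\lambda<1$, let $G$ be a regular $\lambda$-spectral expander with a nonconstant labeling, and let $t\ge1$. If $G$ is undirected, then
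\[
\disTV\left(\SG,\;\cN_{\sigma^2}^t\right)\le C\lambda^2N^{-1/2}\qquad\text{and}\qquad\disTV\left(\SG,\;\varphi_{\sigma^2}^t\right)\le CN^{-1/2}.
\]
If $G$ is directed, both bounds hold with $N^{-1/2}$ replaced by $N^{-1/2}+(1-\lambda)^{-5}e^{-N/C}$.
\end{theorem}

Normalizing $\varphi$ to have mass $1$ at most doubles the second bound. The extra term for directed graphs is absorbed by $N^{-1/2}$ if $\lambda$ is bounded away from $1$, or if $N\ge10C\log\frac1{1-\lambda}$.

\begin{theorem}
\label{thm:tight}
There is an absolute constant $C$ with the following property. Let $0<\lambda<1$, and suppose that some undirected $\lambda$-spectral expander has label weights $p$ and asymptotic variance $\sigma_0^2$. Then there is an undirected $\lambda$-spectral expander $G$ with label weights $p$ and $\sigma_0^2/16\le\sigma^2\le3\sigma_0^2$ such that, for every $t$ with $N\ge C$,
\[
\disTV\left(\SG,\;\cN_{\sigma^2}^t\right)\ge C^{-1}\lambda^2N^{-1/2}.
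\]
\end{theorem}

The next result shows that the extra term for directed graphs cannot be dropped.

\begin{theorem}
\label{thm:directed}
There is a sequence of labeled regular directed $\lambda$-spectral expanders $G$ and lengths $t$, with $\lambda\to1$ and $N=\Omega(\log\log\frac1{1-\lambda})$, for which $\disTV(\SG,\cN_{\sigma^2}^t)\ge10^{-5}$.
\end{theorem}

\section{Proof overview}
\label{sec:overview}

We follow Nagaev's spectral method \cite{Nag57} and study powers of $U_\theta=e^{i\theta X}G$. Passing to the $\ell_1$-norm through \eqref{eq:carlson} avoids the logarithms that come from truncating tails. Three further steps give the sharp dependence on $\lambda$.

First, we express all Fourier estimates in terms of $\sigma$, using Lemma~\ref{lem:var}. Frequencies $|\theta|\lesssim\gamma$ then contribute $O(N^{-1/2})$, and at all other frequencies the Fourier transform is $O(e^{-\Omega(N)})$. This suffices when $N\gg\log(1/\gamma)$.

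Second, for smaller $N$ there are too many high frequencies for this estimate to be enough, and the estimate cannot be improved. For example, the balanced sticky walk with $\nu$ near $1$ has atoms of mass $e^{-\Theta(N)}$ at $0$ and $t$. We show that on an undirected graph, such roughness comes only from walks whose label sums over two long intervals nearly agree. These walks have probability $O(N^{-1/2})$. Once they are removed, the Fourier transform is $O(\gamma/|\sin\theta|)$. The proof rests on an algebraic identity that requires $G=G^\top$.

Third, we obtain the factor $\lambda^2$ by analyticity. We replace $G=J+E$ by $J+\zeta E$, where $\zeta$ ranges over a complex disc of radius $1/(10\lambda)$. The distance to the matching sticky walk is $O(1/\sqrt{qt})$ on the whole disc, and the difference has a double zero at $\zeta=0$. The Schwarz lemma then gains a factor $(10\lambda)^2$ at $\zeta=1$.

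\section{Proof of Berry-Esseen bound}
\label{sec:proof}

In Sections~\ref{sec:low} and~\ref{sec:high}, $G$ is any complex $\lambda$-expander. We write $h=h_G^t$.

\subsection{Low frequencies}
\label{sec:low}

Define
\[
\chi=f^\top REXREf,\qquad\kappa=\chi+(p_0-p_1)\left(\sigma^2/2-q/3\right).
\]
By Lemma~\ref{lem:var}, both are $O(\tau^2/\gamma)$.

\begin{lemma}
\label{lem:expansion}
There is an absolute constant $c_0>0$ such that for all complex $w$ with $|w|\le c_0\gamma$,
\[
M_G^t(w)=\exp\left(\frac{t\sigma^2w^2}2+t\kappa w^3+O\left(\frac{|w|^2+B^2|w|^4}{\gamma^2}\right)\right)+O(e^{-N}).
\]
\end{lemma}
\begin{proof}
Let $D=e^{wX}$. For small $c_0$ we have $\|ED\|\le1-3\gamma/4$, so $\|(zI-ED)^{-1}\|\le4/\gamma$ on the region $|z|\ge1-\gamma/2$. On this region define
\[
\psi(z)=f^\top(zI-ED)^{-1}Ef,\qquad\Phi(z)=z-\alpha-\beta^2\psi(z).
\]
The vector $v=\beta(zI-ED)^{-1}Ef$ is orthogonal to $\one$, and \eqref{eq:alphabeta} gives $(zI-GD)(\one+v)=\Phi(z)\one$. As $M_G^t(w)=\one^\top(GD)^t\one$, for large $|z|$ we obtain
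\[
\sum_{t\ge0}M_G^t(w)z^{-t-1}=\one^\top(zI-GD)^{-1}\one=1/\Phi(z).
\]

On the whole region, $|\Phi(z)-(z-1)|=O(|w|^2/\gamma)$, which is at most $\gamma/8$ for small $c_0$. So all zeros of $\Phi$ in the region lie within $O(|w|^2/\gamma)$ of $1$. By Rouch\'e's theorem on $|z-1|=\gamma/2$, there is exactly one zero $\mu$, and it is simple. The residue theorem gives
\[
M_G^t(w)=\frac{\mu^t}{\Phi'(\mu)}+\frac1{2\pi i}\oint_{|z|=1-\gamma/2}z^t\left(\frac1{\Phi(z)}-\frac1{z-1}\right)dz,
\]
where the subtracted term integrates to zero. The bracket is $O(\gamma/|z-1|^2)$, and $\oint|dz|/|z-1|^2=O(1/\gamma)$. Hence the integral is $O(e^{-\gamma t/2})=O(e^{-N})$. Also $|\psi'(\mu)|\le16/\gamma^2$, so $\Phi'(\mu)=1+O(|w|^2/\gamma^2)$.

It remains to expand $\mu$. Let $A=(1-\mu)I+E(D-I)$. Then $A=wEX+O(|w|^2/\gamma)$, so $\|A\|=O(|w|)$. Since $\mu I-ED=I-E-A$,
\[
(\mu I-ED)^{-1}=R+RAR+RA(\mu I-ED)^{-1}AR .
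\]
Lemma~\ref{lem:var} gives $\|R^\top f\|\,\|REf\|\le\tau^2/\gamma$, and therefore
\[
\psi(\mu)=\frac{\sigma^2-q}2+\chi w+O(\tau^2|w|^2/\gamma^2).
\]
We also have
\[
\alpha=1+\frac{qw^2}2+\frac{q(p_0-p_1)w^3}6+O(q|w|^4),\qquad\beta^2=w^2+(p_0-p_1)w^3+O(|w|^4).
\]
Substituting into $\mu=\alpha+\beta^2\psi(\mu)$ and using $q,|\sigma^2|,|\chi|=O(\tau^2/\gamma)$ gives
\[
\mu-1=\sigma^2w^2/2+\kappa w^3+O(\tau^2|w|^4/\gamma^2).
\]
In particular $|\mu-1|=O(\tau^2|w|^2/\gamma)$. Multiplying by the earlier bound $|\mu-1|=O(|w|^2/\gamma)$ shows that $|\mu-1|^2=O(\tau^2|w|^4/\gamma^2)$. So $\log\mu$ has the same expansion as $\mu-1$.
\end{proof}

\begin{lemma}
\label{lem:low}
There is an absolute constant $0<c_1<1$ such that if $|\sigma^2|\le2\tau^2$, $N\ge1$ and $|\theta|\le c_1\gamma$, then
\[
[h-\varphi](\theta)=O(N^{-1/2}e^{-B^2\theta^2/4}).
\]
\end{lemma}
\begin{proof}
Let $|w-i\theta|\le c_1/B$ and put $s=B|\theta|$. Since $1/B\le\gamma$, we have $|w|\le2c_1\gamma$. By Lemma~\ref{lem:expansion}, $M_G^t(w)=e^{t\sigma^2w^2/2+\epsilon}+O(e^{-N})$ with $\epsilon=O(B^2|w|^3/\gamma+|w|^2/\gamma^2)$. Thus $\epsilon$ is both $O(c_1(1+s)^2)$ and $O(N^{-1/2}(1+s)^3)$. Also $\Real(t\sigma^2w^2/2)\le-s^2/2+2s+1$. For small $c_1$, the inequalities $|e^\epsilon-1|\le|\epsilon|e^{|\epsilon|}$ and $s^2\le N$ now give
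\[
|M_G^t(w)-e^{t\sigma^2w^2/2}|=O(N^{-1/2}e^{-s^2/4}).
\]
By Cauchy's estimate, the derivative of this difference at $w=i\theta$ is at most $O(B)$ times the same bound. The lemma follows from \eqref{eq:poisson}.
\end{proof}

\subsection{High frequencies}
\label{sec:high}

\begin{lemma}
\label{lem:decay}
There is an absolute constant $0<c_2<1$ such that for all $|\theta|\le\pi$ and $k\ge0$, the matrix $U_\theta=e^{i\theta X}G$ satisfies
\[
\|U_\theta^k\|\le2\exp\left(-c_2k\tau^2\min\{\theta^2,\gamma^2\}\right).
\]
\end{lemma}
\begin{proof}
Assume $\theta\ne0$, and put $\delta=\min\{|\theta|,\gamma\}$ and $D=e^{i\theta X}$. Fix $u_0$, and let $u_k=U_\theta^ku_0$, $v_k=u_k^\perp$ and $\epsilon_k=\|\Delta u_k\|$. By \eqref{eq:gap}, $\|v_k\|\le\epsilon_k/\sqrt\gamma$. By Lemma~\ref{lem:var}, the linear functional $L(v)=(\Delta Rf)^*\Delta Rv$ satisfies
\[
L(\one)=0,\qquad L(f)=\tau^2,\qquad|L((I-E)v)|\le\tau\|\Delta v\|,\qquad|L(v)|\le\tau\sqrt{2/\gamma}\,\|v\| .
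\]
By \eqref{eq:alphabeta} with $w=i\theta$,
\[
u_k^\parallel(\alpha\one+\beta f)=u_{k+1}-v_k+(I-E)v_k-(D-I)Ev_k .
\]
Apply $L$ and sum over $j\le k<j+\ell$, where $\ell=\lceil1/(2|\theta|)\rceil$. The first two terms on the right telescope, so
\begin{equation}
\label{eq:window}
\tau|\beta|\,\Big|\sum_ku_k^\parallel\Big|=O\Big(\frac{\epsilon_j+\epsilon_{j+\ell}}\gamma+\Big(1+\frac{|\theta|}\gamma\Big)\sum_k\epsilon_k\Big).
\end{equation}
In this range $|u_{k+1}^\parallel-u_k^\parallel|\le|\theta|\|u_j\|$, so $|u_k^\parallel-u_j^\parallel|\le\|u_j\|/2$. Hence $|\sum_ku_k^\parallel|\ge\ell(\|u_j\|/2-\|v_j\|)$. Moreover $\ell|\beta|$ and $\ell|\theta|$ are $\Theta(1)$, and $\tau\|v_j\|\le\epsilon_j/\gamma$. Multiplying \eqref{eq:window} by $\delta$ therefore gives
\[
\delta\tau\|u_j\|=O\Big(\epsilon_j+\epsilon_{j+\ell}+\frac1\ell\sum_{k=j}^{j+\ell-1}\epsilon_k\Big).
\]
Square and sum over $j$. By \eqref{eq:energy}, $\delta^2\tau^2\sum_j\|u_j\|^2=O(\|u_0\|^2)$.

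We finish as in Datko's stability theorem \cite{Dat70}. The norms $\|u_j\|$ are nonincreasing, so $\|U_\theta^j\|^2=O(1/(j\delta^2\tau^2))$. As $\delta\tau\le1$, some integer $j=O(1/(\delta\tau)^2)$ has $\|U_\theta^j\|\le1/2$. Then $\|U_\theta^k\|\le2^{-\lfloor k/j\rfloor}$.
\end{proof}

\begin{proposition}
\label{prop:general}
Let $G$ be a complex $\lambda$-expander with $|\sigma^2|\le2\tau^2$. If $N\le1$, then $\|h\|_1=O(\gamma^{-5})$. If $N\ge1$, then $\|h-\varphi\|_1=O(N^{-1/2}+\gamma^{-5}e^{-\Omega(N)})$.
\end{proposition}
\begin{proof}
Let $\rho=\exp(-c_2\tau^2\min\{\theta^2,\gamma^2\})$, so that $\rho\ge1-\gamma/2$. The vectors $b_k=U_\theta^k\one$ satisfy $\|b_k\|\le2\rho^k$ and $\|b_{k+1}^\perp\|\le\lambda\|b_k^\perp\|+2\sqrt q\|b_k\|$. Since $b_0^\perp=0$, it follows that $\|b_k^\perp\|=O(\sqrt q\rho^k/\gamma)$. The same argument for $G^\top$ gives the same bounds on $a_k=(U_\theta^\top)^k\one=G^\top(e^{i\theta X}G^\top)^k\one$ and on $a_k^\perp$. Now
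\[
\hat h'(\theta)=i\sum_{k\in[t]}a_k^\top Xb_{t-k},\qquad a^\top Xb=(a^\perp)^\top Xb^\perp+a^\parallel f^\top b^\perp+b^\parallel f^\top a^\perp .
\]
Using $q\le4\tau^2/\gamma$, we conclude that
\[
|\hat h(\theta)|\le2\rho^t,\qquad|\hat h'(\theta)|=O(tq\gamma^{-2}\rho^t)=O(N\gamma^{-5}\rho^t).
\]

For $N\le1$, apply \eqref{eq:carlson} to $h$ with scale $1$. For $N\ge1$, apply it to $h-\varphi$ with scale $B=\sqrt N/\gamma$. The range $|\theta|\le c_1\gamma$ contributes $O(1/N)$ to the right side, by Lemma~\ref{lem:low}. On the remaining range $\rho^t=e^{-\Omega(N)}$, so by \eqref{eq:gausstail} it contributes $O(\gamma^{-10}e^{-\Omega(N)})$.
\end{proof}

\subsection{Smoothness of undirected walks}

In this section $G$ is an undirected graph. For $t\ge5$, let $\ell=\lfloor t/5\rfloor$, and choose $r,r'\in[\ell]$ uniformly and independently of each other and of the walk. Index the positions of the walk by $[t]$. Let $S=\SG$, and let $Z$ be the sum of the labels at positions in $[r,r+\ell)$ minus the sum at positions in $[t-r'-\ell,t-r')$.

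\begin{lemma}
\label{lem:key}
For $0<|\theta|<\pi$ and real $\xi$ with $|\xi|\le\gamma$,
\[
\left|\bE[e^{i\theta S}(e^{i\xi Z}-1)]\right|=O(|\xi|/|\sin\theta|).
\]
\end{lemma}
\begin{proof}
We may assume $|\xi|\le|\theta|/2$, since otherwise the claim is trivial. Exchanging the labels if necessary, assume $p_1\le1/2$. Let $\Pi_b$ be the coordinate projection onto the vertices with label $b$, and put
\[
Y=\Pi_1-\Pi_0,\qquad\phi=\theta/2,\qquad D=e^{i\phi Y}=I\cos\phi+iY\sin\phi,\qquad T=e^{i\xi Y/2},\qquad U=DG .
\]

\emph{Step 1: Algebraic identities.} Since $G$ is real symmetric, $G^2=I-\Delta^2$, and so $UD^{-1}U=D-D\Delta^2$. Expanding $D^{-1}$ and the first $D$ on the right gives
\begin{equation}
\label{eq:identity}
i\sin\phi\,(UYU+Y)=\cos\phi\,(U^2-I)+D\Delta^2 .
\end{equation}
Next, $U\pm iI=D(G\pm Y\sin\phi\pm iI\cos\phi)$, and $G\pm Y\sin\phi$ is real symmetric. Thus $\|(U\pm iI)^{-1}\|\le1/\cos\phi$. By partial fractions, $Q=(I+U^2)^{-1}$ exists and $\|Q\|\le1/\cos\phi$. Put $H_m=GU^mQ$. From $GU=U^\top G$ we get
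\[
H_m^\top=H_m,\qquad U^\top H_m=H_mU=H_{m+1},\qquad H_{m+2}+H_m=GU^m .
\]

\emph{Step 2: Telescoping.} For $0\le k\le\ell$, let
\[
a_k=(T^{-1}U)^kU^{r'}\one,\qquad b_k=(TU)^kU^r\one,\qquad m_k=t-r-r'-2k,\qquad y_k=a_k^\top GU^{m_k}b_k .
\]
Given $r$ and $r'$, the conditional expectations of $e^{i\theta S}$ and $e^{i\theta S+i\xi Z}$ are $e^{i\phi t}y_0$ and $e^{i\phi t}y_\ell$. We replace $y_k$ by
\[
\tilde y_k=a_k^\top(H_{m_k+2}+TH_{m_k}T^{-1})b_k,
\]
which differs from it by at most $|\xi|\|Q\|=O(|\xi|/|\sin\theta|)$. It now suffices to show that the average of $|\tilde y_{k+1}-\tilde y_k|$ over $(r,r',k)\in[\ell]^3$ is $O(|\xi|/(\ell|\sin\theta|))$.

Write $a,b,m$ for $a_k,b_k,m_k$, and let $H=H_m$. Step 1 gives
\[
\tilde y_{k+1}-\tilde y_k=a^\top\left(U^\top(T^{-1}HT-H)U-(THT^{-1}-H)\right)b .
\]
Let $H^\circ=\Pi_0H\Pi_1+\Pi_1H\Pi_0$. Comparing blocks shows that
\[
T^{\mp1}HT^{\pm1}-H=\pm\tfrac i2\sin\xi\,(HY-YH)+(\cos\xi-1)H^\circ .
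\]
Moreover, $U^\top(HY-YH)U+(HY-YH)$ equals $H(UYU+Y)$ minus its transpose. We substitute \eqref{eq:identity}. The matrix $H(U^2-I)$ is symmetric, so it cancels, and we are left with
\begin{equation}
\label{eq:increment}
\tilde y_{k+1}-\tilde y_k=\frac{\sin\xi}{2\sin\phi}\big(F_1(a,b)-F_1(b,a)\big)+(\cos\xi-1)\big(F_2(a,b)+F_2(b,a)\big),
\end{equation}
where
\[
F_1(a,b)=a^\top HD\Delta^2b,\qquad F_2(a,b)=(Ua)^\top\Pi_0H\Pi_1Ub-a^\top\Pi_0H\Pi_1b .
\]

\emph{Step 3: Averaged bounds.} Define $\|u\|_\theta=\|u^\perp\|+|\theta|\sqrt{p_1}\,|u^\parallel|$. Splitting $u=u^\parallel\one+u^\perp$ gives
\begin{equation}
\label{eq:proj}
\|\Pi_1u\|,\ \|\Pi_1Gu\|=O(\|u\|_\theta/|\theta|),\qquad\|\Pi_1(U-I)u\|=O(\|u\|_\theta).
\end{equation}
Suppose $u_{j+1}=T^eUu_j$ for a fixed $e\in\{0,\pm1\}$. Then $u_{j+1}^\perp=u_j^\parallel(T^eD\one)^\perp+(T^eDEu_j)^\perp$, and
\[
\|(T^eD\one)^\perp\|=2\sqrt q\,|\sin((\theta+e\xi)/2)|=\Omega(|\theta|\sqrt{p_1}).
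\]
Hence $\|u_j\|_\theta=O(\|u_j^\perp\|+\|u_{j+1}^\perp\|)$. By \eqref{eq:gap} and \eqref{eq:energy}, $\sum_j\|u_j\|_\theta^2=O(\|u_0\|^2/\gamma)$.

Let $\rms$ denote the root mean square over $(r,r',k)\in[\ell]^3$, and put $\eta=(\gamma\ell)^{-1/2}$. Summing over $k$ first, we find that $u=a$ and $u=b$ both satisfy
\begin{equation}
\label{eq:rms}
\rms\|\Delta u\|\le\ell^{-1/2},\qquad\rms\|u\|_\theta=O(\eta).
\end{equation}
The bounds \eqref{eq:rms} also hold for $u=U^mv$, whenever $\|v\|\le1$ and $v$ does not depend on $r$. Indeed, $m$ takes $\ell$ distinct values as $r$ varies, so we may sum over $r$ first. Note that $a$ does not depend on $r$.

\emph{Step 4: Conclusion.} We have $F_1(a,b)=(\Delta U^{m+1}Qa)^\top\Delta b$. By \eqref{eq:rms} and Cauchy-Schwarz, the average of $|F_1(a,b)|$ is at most $\|Q\|/\ell$. Next,
\[
F_2(a,b)=(\Pi_1H\Pi_0Ua)^\top\,\Pi_1(U-I)b+(\Pi_1H\Pi_0(U-I)a)^\top\,\Pi_1b .
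\]
Since $\Pi_1H=\Pi_1GU^mQ$, the bounds \eqref{eq:proj} and \eqref{eq:rms} give
\begin{align*}
\rms\|\Pi_1H\Pi_0Ua\|&=O(\|Q\|\eta/|\theta|),&\rms\|\Pi_1(U-I)b\|&=O(\eta),\\
\rms\|\Pi_1H\Pi_0(U-I)a\|&=O(\|Q\|\eta),&\rms\|\Pi_1b\|&=O(\eta/|\theta|).
\end{align*}
For the lower left bound, write $(U-I)a=a^\parallel(D-I)\one+(U-I)a^\perp$. The first summand has norm at most $|\theta|$ and is treated as in the upper left bound. For the second we use $\|H\|\le\|Q\|$ and $\rms\|a^\perp\|=O(\eta)$. So the average of $|F_2(a,b)|$ is $O(\|Q\|/(\gamma\ell|\theta|))$.

The same estimates hold with $a$ and $b$ exchanged, using $r'$ in place of $r$. The average absolute value of \eqref{eq:increment} is therefore
\[
O\left(\frac{|\xi|\|Q\|}{\ell|\theta|}+\frac{\xi^2\|Q\|}{\gamma\ell|\theta|}\right)=O\left(\frac{|\xi|}{\ell|\sin\theta|}\right).\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:undirected}
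Every undirected $\lambda$-spectral expander satisfies $\|h-\varphi\|_1=O(N^{-1/2})$.
\end{proposition}
\begin{proof}
Since $\|h\|_1=1$ and $\|\varphi\|_1=1+O(1/B)$, we may assume $N\ge3$. Then $t\ge2N\ge5$.

Let $\xi=\xi_1-\xi_2$, where $\xi_1,\xi_2$ are independent and uniform in $[0,\gamma]$. Define a weight $W$ and a nonnegative vector $x$ by
\[
W=\bE_\xi[e^{i\xi Z}]=|\bE_{\xi_1}[e^{i\xi_1Z}]|^2,\qquad x_j=\bE[W\mathbf 1_{S=j}].
\]
For fixed $\xi,r,r'$, the quantity $|\bE[e^{i\theta S+i\xi Z}]|$ is at most the norm of a product of contractions, among which are $U_{\theta+\xi}^\ell$ and $U_\theta^\ell$. Taking $\theta=0$ and using Lemma~\ref{lem:decay},
\[
\|x\|_1=\bE[e^{i\xi Z}]\le\frac1\gamma\int_{-\gamma}^\gamma\|U_\xi^\ell\|\,d\xi=O(N^{-1/2}).
\]
For $c_1\gamma/2\le|\theta|<\pi$, Lemmas~\ref{lem:decay} and~\ref{lem:key} give
\[
|\hat h(\theta)-\hat x(\theta)|=O\left(\min\{e^{-\Omega(N)},\gamma/|\sin\theta|\}\right).
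\]
The square of this bound has integral $O(\gamma e^{-\Omega(N)})$. By \eqref{eq:gausstail} and $1/B\le\gamma$, so does $|\hat\varphi|^2$ on the same range.

Let $K\in\bR^\bZ$ be the de la Vall\'ee Poussin kernel whose uncentered Fourier transform is $1$ for $|\theta|\le c_1\gamma/2$, is $0$ for $c_1\gamma\le|\theta|\le\pi$, and is linear in between. Inequality \eqref{eq:carlson} with center $0$ and scale $1/\gamma$ gives $\|K\|_1=O(1)$. Write
\[
h-\varphi=K*(h-\varphi)+(x-K*x)+y,\qquad y=(h-x-\varphi)-K*(h-x-\varphi).
\]
The transform of $K$ has slope $O(1/\gamma)=O(B)$. So the first term has $\ell_1$-norm $O(N^{-1/2})$, by \eqref{eq:carlson} and Lemma~\ref{lem:low}. The second has $\ell_1$-norm $O(\|x\|_1)=O(N^{-1/2})$. By Parseval, $\|y\|^2=O(\gamma e^{-\Omega(N)})$.

The set $A=\{j\in\bZ:|j-p_1t|\le N^{1/4}B\}$ has $O(N^{3/4}/\gamma)$ elements. By Cauchy-Schwarz, $y$ has $\ell_1$-norm $O(e^{-\Omega(N)})$ on $A$. Thus $h-\varphi$ has $\ell_1$-norm $O(N^{-1/2})$ on $A$. Finally, $\varphi$ has mass $1-O(N^{-1/2})$ on $A$ and mass $O(N^{-1/2})$ outside $A$. Since $h$ is a probability distribution, it too has mass $O(N^{-1/2})$ outside $A$.
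\end{proof}

\subsection{The quadratic dependence on $\lambda$}

\begin{lemma}
\label{lem:deform}
Let $G=J+E$ be a $\lambda$-spectral expander with $0<\lambda\le1/10$. For complex $\zeta$ with $|\zeta|\le1/(10\lambda)$, let $G_\zeta=J+\zeta E$, and let $G'_\zeta$ be the sticky walk with the same asymptotic variance $\sigma_\zeta^2$. Then both are complex $1/8$-expanders, and $|\sigma_\zeta^2-q|\le2q/9$. The vector $h_{G_\zeta}^t-h_{G'_\zeta}^t$ is analytic in $\zeta$, and it vanishes to order at least two at $\zeta=0$.
\end{lemma}
\begin{proof}
We have $|\sigma_\zeta^2-q|=2|\sum_{k\ge1}\zeta^kf^\top E^kf|\le2q/9$. Hence $\nu_\zeta=(\sigma_\zeta^2-q)/(\sigma_\zeta^2+q)$ is analytic, and $|\nu_\zeta|\le1/8$. At $\zeta=0$ both matrices equal $J$, and their derivatives are $E$ and $E_1=(f^\top Ef)ff^\top/q^2$. By \eqref{eq:alphabeta}, the derivative of $G\mapsto M_G^t(w)$ at $J$, in any direction $F$ with $FJ=JF=0$, is
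\[
(t-1)\alpha^{t-2}\beta^2f^\top Ff .
\]
Since $f^\top E_1f=f^\top Ef$, the two derivatives agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds for $\varphi$ are trivial when $N\le1$. Otherwise they are Propositions~\ref{prop:general} and~\ref{prop:undirected}.

We turn to $\cN_{\sigma^2}^t$. If $\lambda=0$, then $G=G'=J$. If $\lambda>1/10$, the factor $\lambda^2$ only affects the constant. By Lemma~\ref{lem:sticky}, the same propositions apply to $G'$ with the same $N$ and $\varphi$, and the triangle inequality finishes this case.

Now let $0<\lambda\le1/10$. Apply Proposition~\ref{prop:general} to $G_\zeta$ and $G'_\zeta$, viewed as complex $1/8$-expanders. They share the same $\varphi$, and their parameter $N$ is $\Theta(qt)$. Both cases of the proposition give
\[
\|h_{G_\zeta}^t-h_{G'_\zeta}^t\|_1=O(1/\sqrt{qt})\qquad\text{for all }|\zeta|\le1/(10\lambda).
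\]
By Lemma~\ref{lem:deform}, the function $\zeta^{-2}(h_{G_\zeta}^t-h_{G'_\zeta}^t)$ is analytic on this disc. By the maximum principle, its $\ell_1$-norm at $\zeta=1$ is at most its largest $\ell_1$-norm on the boundary. Hence
\[
\|h_G^t-h_{G'}^t\|_1\le(10\lambda)^2\cdot O(1/\sqrt{qt})=O(\lambda^2N^{-1/2}).\qedhere
\]
\end{proof}

\section{Proof of lower bounds}
\label{sec:lower}

\subsection{Optimality of the rate}

The extremal graph contains a set of vertices with label $1$ in which the walk stays for about $1/\gamma$ steps.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Assume $p_1\le p_0$, and let $s=\sigma_0^2/q$. By Lemma~\ref{lem:sticky}, $\frac{1-\lambda}{1+\lambda}\le s\le\frac{1+\lambda}{1-\lambda}$ and $s\ge p_0-p_1$. Choose a rational $a\in[\gamma s/8,\gamma s/4]$, so that $a\le1/2$. Define $\rho\in[1,1+\lambda]$ by $2/\rho-1=\min\{1,2s\}$.

\emph{The graph.} Split the vertices into three classes: the vertices with label $0$, a set $A$ containing a fraction $a$ of those with label $1$, and the rest. Let $P$ be the orthogonal projection onto vectors that are constant on each class. Let $L$ be diagonal, with entry $\gamma$ on $A$ and $\rho$ elsewhere. Define
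\[
G=P(I-L)+\frac{LJL}{\one^\top L\one}.
\]
This matrix is symmetric and fixes $\one$. A negative entry could only occur within a class other than $A$. If such a class has density $\delta$, its entries are at least $((1-\rho)/\delta+\rho)/|V|$, which is nonnegative when $1-2\delta\le2/\rho-1$. This holds because $1-2\delta\le1$ and $1-2\delta\le p_0-p_1+2ap_1\le2s$. So $G$ is an undirected graph.

The matrix $G$ vanishes on the kernel of $P$. For real $u=Pu$ orthogonal to $\one$,
\[
u^\top(I-G)u=\min_{c\in\bR}\,(u-c\one)^\top L(u-c\one)\in[\gamma\|u\|^2,\rho\|u\|^2].
\]
Hence $G$ is a $\lambda$-spectral expander.

\emph{Its parameters.} We have $(I-G)L^{-1}f=f$, so $Rf=(L^{-1}f)^\perp$. Put $d=1/\gamma-1/\rho\in[\lambda/\gamma,1/\gamma]$. Then
\[
\sigma^2/q=\min\{1,2s\}+2ap_0d,\qquad\lambda s/8\le2ap_0d\le s/2 .
\]
This lies in $[s/16,3s]$. For the lower bound, use the first summand if $s\le3$, and the second if $s>3$, in which case $\lambda>1/2$.

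Let $y=REf$, so that $\chi=y^\top Xy$. Let $y',\chi'$ be the corresponding quantities for $G'$. Then $y'=\frac{\sigma^2-q}{2q}f$ is the orthogonal projection of $y$ onto the span of $\one$ and $f$, and $X$ preserves this span. The difference $y-y'$ is supported on label $1$, and its squared norm is $p_1a(1-a)p_0^2d^2$. Therefore
\[
\chi-\chi'=(y-y')^\top X(y-y')=qp_0^2a(1-a)d^2\ge\frac{qs\lambda^2}{64\gamma}\ge\frac{\lambda^2\sigma^2}{192\gamma}.
\]

\emph{The distinguishing test.} Fix $w=i/(\sigma\sqrt t)$. For $N\ge C$, Lemma~\ref{lem:expansion} gives $M_G^t(w)=e^{t\sigma^2w^2/2}(1+t\kappa w^3)+O(1/N)$, and likewise for $G'$. So
\[
\mathcal R=M_G^t(w)-M_{G'}^t(w)-e^{t\sigma^2w^2/2}\,t(\chi-\chi')w^3
\]
is $O(1/N)$. We claim that it is $O(\lambda^2/N)$. Only $\lambda\le1/10$ needs an argument. Keep $w$ fixed, and form $\mathcal R(\zeta)$ from the pair $G_\zeta,G'_\zeta$ of Lemma~\ref{lem:deform}. Their variances have real part and modulus $\Theta(\sigma^2)$, so $\mathcal R(\zeta)=O(1/N)$ on the whole disc. It has a double zero at $\zeta=0$, by that lemma and because $\chi$ contains two factors of $E$. The maximum principle proves the claim.

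Since $w$ is imaginary,
\[
\|h_G^t-h_{G'}^t\|_1\ge|M_G^t(w)-M_{G'}^t(w)|\ge\frac{e^{-1/2}\lambda^2}{192\sqrt N}-O\left(\frac{\lambda^2}N\right),
\]
which proves the theorem for large $C$.
\end{proof}

\subsection{A counterexample for directed graphs}

A directed walk can count its own labels modulo many primes. Expansion forces each counter to be erased from time to time. If there are enough counters, however, one of them is likely to survive the whole walk.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Let $T\to\infty$ be an integer and let $K=4^T3^{10^5T}$. Let $m_1,\dots,m_K$ be the first $K$ primes above $KT$, and put
\[
Q=\prod_km_k,\qquad L=Q^3,\qquad t=TL,\qquad\lambda=1-1/L .
\]
Each $m_k$ is at most $(KT)^{O(1)}$, so $\log\log L=O(T)$.

\emph{The graph.} A vertex consists of a bit $b$, a clock $c\in[L]$, a vector $s\in\{-1,0,1\}^K$, and counters $y_k\in\bZ/m_k\bZ$. Let $z(s,y)\in[Q]$ be the integer congruent to $s_ky_k$ modulo $m_k$ for every $k$. The label is $1$ exactly when $b=1$ or $c<z(s,y)$. A step has two phases:
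\begin{enumerate}
\item Add $b$ to every counter, and add $1$ to $c$ modulo $L$. If now $c=0$, draw a new uniform $s$.
\item Resample each of $b,c,s,y_1,\dots,y_K$ uniformly, independently with probability $1/L$.
\end{enumerate}
The first phase is doubly stochastic, and the second is a tensor product of $\lambda$-spectral expanders. So $G$ is a regular $\lambda$-spectral expander.

The bit $b$ alone is a balanced sticky walk with asymptotic variance $(2L-1)/4$. The label differs from $b$ on at most a fraction $Q/L$ of the vertices. Lemma~\ref{lem:var} gives $\sigma=\|\Delta Rf\|$ and $\|\Delta R\|\le\sqrt{2L}$, so $\sigma=\sqrt{(2L-1)/4}+O(\sqrt Q)$. Hence $N=(1/2+o(1))T$.

\emph{The distinguishing test.} Let $\mathcal M$ be the set of integers divisible by some $m_k$. Its mass under $\varphi$ is at most $\sum_k(1/m_k+O(1/B))=o(1)$. Here $0<\nu\le\lambda$, so Proposition~\ref{prop:undirected} applies to $G'$. Thus $\cN_{\sigma^2}^t$ also gives $\mathcal M$ mass $o(1)$. We show that $\SG$ lies in $\mathcal M$ with constant probability.

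Let $\mathcal A$ be the event that the following two conditions hold. First, throughout the first $2L$ and the last $2L$ steps, $b=0$ and neither $b$ nor $c$ is resampled. Second, phase 1 draws $s$ at most $10^5T$ times. The expected number of draws is at most $T$, so
\[
\Pr[\mathcal A]\ge\tfrac14(1-1/L)^{8L}-10^{-5}\ge7\cdot10^{-5}
\]
for large $T$. Let $\mathcal B$ be the event that $c<Q$ at the first or last vertex, or that $c<Q$ just before or just after a phase 2 that resamples something. Then $\Pr[\mathcal B]=O(TKQ/L)=o(1)$.

Call $k$ \emph{lucky} if $y_k$ is never resampled, and the values of $s_k$ drawn in phase 1 are $1,0,\dots,0,-1$ in this order. Condition on any history of $b$ and $c$ in $\mathcal A$. Then there are at least two draws, and the indices are lucky independently, each with probability at least $1/K$. So with probability at least $7\cdot10^{-5}(1-1/e)-o(1)$, the event $\mathcal A$ holds, $\mathcal B$ fails, and some $k$ is lucky.

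In that case the positions with $c<Q$ form blocks of length $Q$. Each block begins with a draw in phase 1, and $b$ and $s$ are constant on it. A block with $b=0$ contributes $z(s,y)\equiv s_ky_k\pmod{m_k}$ to the sum. The first and last blocks have $b=0$, and all positions with $b=1$ lie between them. If there are $j$ such positions, and $y_k$ starts at $y$, then
\[
\SG\equiv y+j-(y+j)\equiv0\pmod{m_k}.
\]
Hence $\Pr[\SG\in\mathcal M]\ge4\cdot10^{-5}$ for large $T$.
\end{proof}

\appendix

\section{General discrete normal families}
\label{app:axioms}

Here we remove the $t^{o(1)}$ factor from the main theorem of \cite{Gol23} in its full axiomatic form. Let $G$ be a $\lambda$-spectral expander with $\lambda\le1/100$, and let $b^t$ be the binomial distribution with parameters $t,p_1$. Consider the following properties of a family $(x^t)_{t\ge1}$ of probability distributions on $\bZ$:
\begin{enumerate}
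\item[(a)] $x^1=b^1$, and $x^t$ has mean $p_1t$ and variance $\sigma^2t+O(\lambda)$.
\item[(b)] $\|x^t-x^u*x^{t-u}\|_1=O(\lambda/t)$ for $0<u<t$.
\item[(c)] $\sum_{j:|j-p_1t|\ge a}|x^t_j-b^t_j|=O(\lambda e^{-a^2/8t})$ for $a\ge0$.
\item[(d)] $|\hat x^t(\theta)|\le e^{-qt\theta^2/20}$ for $|\theta|\le\pi$.
\end{enumerate}
Since $|\sigma^2/q-1|=O(\lambda)$, every $(p,\sigma^2,c)$-discrete normal family in the sense of \cite[Section~2.5]{Gol23} has these properties by definition, with constants depending on $c$. The family $h^t=h_G^t$ has them too. Property (a) is standard, and (b)--(d) are results of \cite{GV22}; see \cite[Sections~2.2 and~2.3]{Gol23}.

\begin{proposition}
\label{prop:axioms}
If $(x^t)$ satisfies (a)--(d), then $\|h^t-x^t\|_1=O(\lambda/\sqrt t)$. The constant depends only on $p$ and on the constants in (a)--(c).
\end{proposition}
\begin{proof}
By (c), for $k\le12$ the $k$th absolute moments about $p_1t$ of $x^t$ and of $|x^t-b^t|$ are $O(t^{k/2})$ and $O(\lambda t^{k/2})$ respectively. For $t\ge2$, let $u=\lfloor t/2\rfloor$ and $v=t-u$. Then
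\[
x^t-x^u*x^v=(x^t-b^t)-(x^u-b^u)*x^v-b^u*(x^v-b^v)
\]
has 12th absolute moment $O(\lambda t^6)$. By (b) and H\"older's inequality, its third absolute moment is $O(\lambda t^{3/4})$. The same statements hold for $h^t$.

Let $\delta_t=\hat h^t-\hat x^t$. By (a), $\delta_1=0$, $\delta_t(0)=\delta_t'(0)=0$ and $\delta_t''(0)=O(\lambda)$. By the previous paragraph, the third derivative of $\delta_t-\delta_u\hat h^v-\hat x^u\delta_v$ is $O(\lambda t^{3/4})$. Fix $\theta_0\ge0$, and let $A_t$ be the maximum of $|\delta_t'''|$ on $[-\theta_0,\theta_0]$. On this interval Taylor's theorem gives
\[
|\delta_t^{(j)}|\le O(\lambda)\theta_0^{2-j}+A_t\theta_0^{3-j}\qquad(j=0,1,2).
\]
The product rule now shows that, for some constant $C$,
\[
A_t\le e^{C\sqrt t\,\theta_0}\left(A_u+A_v+C\lambda t^{3/4}\right).
\]
We have $u,v\le2t/3$ and $u^{3/4}+v^{3/4}-t^{3/4}=\Omega(t^{3/4})$. So induction from $A_1=0$ gives $A_t\le C'\lambda(t-t^{3/4})e^{C'\sqrt t\,\theta_0}$ for a large constant $C'$. Taking $\theta_0=|\theta|$, we conclude that
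\[
|\delta_t(\theta)|+|\delta_t'(\theta)|/\sqrt t=O(\lambda/\sqrt t)\,e^{O(\sqrt t\,|\theta|)} .
\]

For $t\le2$ the proposition follows from (c). For $t\ge3$, split $t$ into three nearly equal parts. By (b), replacing $h^t$ and $x^t$ by the corresponding triple convolutions costs $O(\lambda/t)$. The transform of the difference of these convolutions is a sum of three products. Each has one factor $\delta$ and two factors to which (d) applies, and after one differentiation at least one of the latter two is untouched. So the transform, and its derivative divided by $\sqrt t$, are $O(\lambda/\sqrt t)\,e^{-\Omega(t\theta^2)}$. Inequality \eqref{eq:carlson} with scale $\sqrt t$ completes the proof.
\end{proof}

\end{document}
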